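# How slow are the slowest local operators in quantum spin chains?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Bañuls, Cirac, Hastings and Huse found numerically that the smallest squared Frobenius norm $\lambda(M)$ of the commutator of a Hamiltonian with an $M$-site operator falls faster than $M^{-2}$, with fitted exponent about $2.6$. We prove that every translation invariant nearest-neighbor chain obeys $\lambda(M)\le C\kappa(1/M)M^{-3}$, where $\kappa$ is the regularized Green–Kubo integral of the energy current. Finite heat conductivity therefore forces $\lambda(M)=O(M^{-3})$. With no assumption on transport, we prove decay faster than $M^{-2}$ for translation invariant operators orthogonal to the Hamiltonian, and for local operators in a suitable moving frame. Finally, we construct a diffusive Floquet circuit in which the minimum over all $M$-site operators is of exact order $M^{-3}$.

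## I. Introduction

The late-time relaxation of an isolated quantum system is governed by the quantities that it conserves, exactly or approximately. A nonintegrable spin chain typically has no local conserved quantity besides the energy. For the Ising chain in a tilted field this is a theorem [1]. How close can another local operator come to being conserved?

Kim *et al.* [2] made this question precise. They minimized the squared Frobenius norm of $[H,A]$ over normalized traceless operators on $M$ consecutive sites. A long-wavelength modulation of the energy gives $M^{-2}$, but the true minimum $\lambda(M)$ fell faster. Their data could be fitted by $M^{-2.62}$ or by $a/(M\ln bM)^2$, and they left the origin of the effect open. They also saw faster decay for translation invariant operators.

Later studies treated prethermal [3], disordered [4] and nearly integrable [5] chains, mainly numerically. Yang *et al.* [6] proved that the absence of simple slow operators implies thermalization of typical weakly entangled states. To our knowledge, decay faster than $M^{-2}$ has not been proved for the chain of Ref. [2] in either version of the problem, and the asymptotic exponent has not been identified.

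In this work we show that the energy modulation costs $M^{-2}$ whatever the transport law, and that diffusion permits $M^{-3}$. Here is a heuristic reason. An operator may be averaged over a time $T\sim M$ before it outgrows its window. If the energy wave $E$ has unit norm, its average has a commutator of norm $\|E(T)-E\|/T$. Diffusion suggests $\|E(T)-E\|^2\sim T/M^2$, and the squared norm is then $M^{-3}$.

We prove this bound in terms of the Green–Kubo integral alone. We then show that if transport is instead ballistic or nearly so, the current itself supplies a slow translation invariant operator. Together, the two mechanisms prove the translation invariant claim of Ref. [2] for every chain.

Several ingredients are borrowed. Refs. [3, 5, 7] label translation invariant operators by their first site. Han and Hartnoll [7] dress a conserved density to first order in the wave number, for dissipative dynamics. Regularizing such a correction by a resolvent goes back to Kipnis and Varadhan [8], and spectral filters for slow operators appear in Refs. [2, 6]. Almost conserved operators quadratic in a density were used by Prosen [9]. The Hilbert space of conserved charges and its flux Jacobian are developed by Doyon [10].

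Section II treats Hamiltonian chains and derives the $M^{-3}$ bound. Section III presents a circuit for which the exponent 3 is exact. Section IV summarizes the results and what remains open. The longer proofs are in the appendices.

## II. Hamiltonian system

### A. Model

Consider an infinite chain of finite-dimensional spins with translation $S$, and write $u_x=S^xu$. The Hamiltonian is $H=\sum_xe_x$, where $e=e_0\ne0$ is Hermitian and acts on sites 0 and 1. By regrouping on-site terms and dropping a constant, we arrange that the partial trace of $e$ over site 0 vanishes. All Hamiltonians of Ref. [2] have this form. Their main example is

$$e=gX_0+hZ_0+Z_0Z_1,\qquad (g,h)=(0.905,\,0.809), \tag{1}$$

where $X,Y,Z$ are Pauli matrices.

Let $\tau$ be the normalized trace, $\langle A,B\rangle=\tau(A^\dagger B)$, and $\|A\|$ the associated norm. Put $LA=[H,A]$ and

$$\lambda(M)=\min_A\frac{\|LA\|^2}{\|A\|^2}, \tag{2}$$

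where $A\neq0$ is traceless and supported on $M$ consecutive sites. We may use non-Hermitian trial operators. Indeed, for $A=A_1+iA_2$ with Hermitian $A_1,A_2$, both the numerator and the denominator split into sums. The same holds for the other minima below.

The energy current is $j=i[e_0,e_1]$. We assume $j\neq0$, since otherwise $e$ is exactly conserved. Define

$$\kappa(\varepsilon)=\int_0^\infty dt\,\exp(-\varepsilon t)\sum_x\tau\big(j_0\,j_x(t)\big),\qquad D=\lim_{\varepsilon\to0}\varepsilon\kappa(\varepsilon). \tag{3}$$

Here $D$ is the Drude weight. In a diffusive chain, $\kappa(\varepsilon)/\|e\|^2$ tends to the diffusion constant. Throughout, $C$ and $c$ denote positive constants independent of $M$, and $M$ is sufficiently large.

### B. Method

Expand operators in strings, that is, tensor products from a Hermitian orthonormal on-site basis containing the identity. The length $\ell$ of a string counts the sites from its first to its last nonidentity factor. Let $\mathcal H$ be the Hilbert space spanned by the strings that begin at site 0, and let $\mathcal H_M$ be the subspace with $\ell\le M$. Then $e\in\mathcal H_2$ and $j\in\mathcal H_3$.

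Commuting with $H$ can move the first site of a string to the left by at most one step, and only through $e_{-1}$. Since $L$ is symmetric, it also moves that site to the right by at most one step. For local $u\in\mathcal H$ we can therefore write

$$Lu=(L_-u)_{-1}+L_0u+(L_+u)_1,$$

with $L_+=L_-^\dagger$ and $\|L_\pm\|\le b:=2\|e\|_{\rm op}$. Define

$$\mathsf L=L_-+L_0+L_+,\qquad \mathsf V=i(L_--L_+),\qquad \mathsf W=\tfrac12(L_-+L_+).$$

The operators $\mathsf V$ and $\mathsf W$ are bounded and self-adjoint. The operator $\mathsf L$ represents the commutator on translation invariant sums, $L\sum_xu_x=\sum_x(\mathsf Lu)_x$. Such a sum has squared norm $\|u\|^2$ per site.

Only the two bonds at the ends of a string can lengthen it. Hence $\mathsf L$ is block tridiagonal in $\ell$, with finite-dimensional diagonal blocks and off-diagonal blocks of norm at most $2b$. As a bounded perturbation of its block diagonal part, it is essentially self-adjoint on local vectors. A bounded function $\chi(\ell)$ with Lipschitz constant $a$ preserves the domain of $\mathsf L$, and

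$$\|[\mathsf L,\chi]\|\le4ba,\qquad \|[\chi,[\mathsf L,\chi]]\|\le4ba^2. \tag{4}$$

For a finitely supported profile $f$, put $u[f]=\sum_xf(x)u_x$. Strings with different first sites are orthogonal, so $\langle u[f],u'[f']\rangle=\langle u,u'\rangle\langle f,f'\rangle$. Let

$$\nabla f(x)=\tfrac12[f(x+1)-f(x-1)],\qquad \Delta f(x)=f(x+1)+f(x-1)-2f(x).$$

Substituting $f(x\pm1)=f\pm\nabla f+\frac12\Delta f$ gives the exact identity

$$L\,u[f]=(\mathsf Lu)[f]-i(\mathsf Vu)[\nabla f]+(\mathsf Wu)[\Delta f]. \tag{5}$$

The terms that contain gradients of $f$ involve only bounded operators, however long $u$ is. This is what will allow dressings of length proportional to $M$.

The continuity equation $iLe=j_{-1}-j_0$ and the cyclicity of the trace give

$$\mathsf Le=0,\qquad \mathsf Ve=j,\qquad \langle e,j\rangle=0.$$

The Heisenberg dynamics acts on $\mathcal H$ as $\exp(it\mathsf L)$ (see Ref. [10]). Thus, if $\mu$ is the spectral measure of $j$ for $\mathsf L$,

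$$m(\varepsilon):=\varepsilon\kappa(\varepsilon)=\int\frac{\varepsilon^2}{\varepsilon^2+\omega^2}\,d\mu(\omega). \tag{6}$$

The function $m$ is nondecreasing and bounded by $\|j\|^2$, and $m(0^+)=\mu(\{0\})=D$. The ratio $m(\varepsilon)/\varepsilon^2$ is nonincreasing. In particular, $m(\varepsilon)\ge c\varepsilon^2$ for $\varepsilon\le1$.

We will also use the filtered current $u_\varepsilon=\varepsilon^2(\mathsf L^2+\varepsilon^2)^{-1}j$. With

$$\delta(\varepsilon)=\tfrac12\varepsilon m'(\varepsilon)=\int\frac{\varepsilon^2\omega^2}{(\varepsilon^2+\omega^2)^2}\,d\mu(\omega)\le m(\varepsilon), \tag{7}$$

the spectral theorem gives

$$\langle u_\varepsilon,j\rangle=m,\qquad \|u_\varepsilon\|^2=m-\delta,\qquad \|\mathsf Lu_\varepsilon\|^2=\varepsilon^2\delta. \tag{8}$$

### C. Results and comparison with energy diffusion

Fix a nonzero real smooth function $f_0$ with compact support in $(0,\frac12)$. Let $f(x)=f_0(x/M)$, and let $E=e[f]$ be the corresponding energy wave. Then $\|\nabla f\|$ is of exact order $\|f\|/M$, and any $k$-th difference of $f$ has norm $O(M^{-k})\|f\|$. By Eq. (5), $\|LE\|^2/\|E\|^2$ is of order $M^{-2}$ in every chain.

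**Theorem 1.** *(a) There is a traceless operator $A$ on $M$ sites with $\|A\|\ge\|E\|$ and*

$$\|LA\|^2+\frac{\|A-E\|^2}{M^2}\le C\,\frac{\kappa(1/M)}{M^3}\,\|E\|^2. \tag{9}$$

*In particular,*

$$\lambda(M)\le C\,\frac{\kappa(1/M)}{M^3}.$$

*(b) Every traceless local operator $A$ satisfies the reverse of inequality (9), with a constant $c$ in place of $C$.*

*Proof.* Put $\varepsilon=1/M$ and $m=m(\varepsilon)$, so that $\kappa(1/M)/M^3=m/M^2$.

(a) The vector $\psi=(\mathsf L+i\varepsilon)^{-1}j$ has norm $M\sqrt m$. Choose $\chi(\ell)\in[0,1]$ with Lipschitz constant $C/M$, equal to 1 for $\ell\le3$ and to 0 for $\ell\geq M/2$. For $\phi=\chi\psi$ we have

$$\mathsf L\phi-j=-i\varepsilon\chi\psi+[\mathsf L,\chi]\psi .$$

By Eq. (4), $\|\mathsf L\phi-j\|\le C\sqrt m$. Also $\|\phi\|\le M\sqrt m$. Define the dressed wave

$$A=e[f]+i\phi[\nabla f]. \tag{10}$$

It is traceless and supported in $[1,M]$. Its two terms are orthogonal, because $\nabla$ is antisymmetric and $f$ is real. Hence $\|A\|\ge\|E\|$. Moreover, $\|A-E\|=\|\phi\|\,\|\nabla f\|\le C\sqrt m\,\|f\|$.

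Equation (5) gives

$$LA=i(\mathsf L\phi-j)[\nabla f]+(\mathsf We)[\Delta f]+(\mathsf V\phi)[\nabla^2f]+i(\mathsf W\phi)[\Delta\nabla f].$$

In units of $\|f\|$, the four norms are at most $C$ times $\sqrt m/M$, $1/M^2$, $\sqrt m/M$ and $\sqrt m/M^2$. Since $\sqrt m\ge c/M$ and $\|E\|=\|e\|\,\|f\|$, inequality (9) follows.

(b) Let $R=u_\varepsilon[\nabla f]$. Equation (5) extends to $u_\varepsilon$ by approximation in the graph norm of $\mathsf L$. With Eq. (8), it gives

$$\|R\|\le C\sqrt m\,\|f\|/M,\qquad \|LR\|\le C\sqrt m\,\|f\|/M^2.$$

Since $\langle\nabla f,\Delta f\rangle=0$, we also have $\langle R,LE\rangle=-im\|\nabla f\|^2$. Therefore

$$m\|\nabla f\|^2=\big|\langle R,LA\rangle-\langle LR,A-E\rangle\big|\le\frac{C\sqrt m\,\|f\|}{M}\Big(\|LA\|+\frac{\|A-E\|}M\Big).$$

Using $\|\nabla f\|\ge c\|f\|/M$ and squaring proves the claim. ∎

If the Green–Kubo integral stays bounded, then

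$$\lambda(M)=O(M^{-3}).$$

Energy diffusion is the premise of Ref. [2], and is supported numerically for the chain (1) [11]. Under that premise, neither of the two fitted forms can hold asymptotically. More generally, $\kappa(\varepsilon)=O(\varepsilon^{1-2/z})$, corresponding to dynamical exponent $z$, gives $\lambda(M)=O(M^{-4+2/z})$.

The dressing in Eq. (10) has relative weight $O(\kappa/M)$. This agrees with the observation in Ref. [2] that the minimizer consists mostly of energy density terms.

Parts (a) and (b) together also give an equivalence. There are $M$-site operators with $\|A-E\|/\|E\|\to0$ and $\|LA\|^2/\|A\|^2=o(M^{-2})$ if and only if $D=0$.

### D. Translation invariant operators

The second minimization problem of Ref. [2] concerns sums $\sum_xu_x$ of range $M$. As in Refs. [3, 5], we exclude the Hamiltonian itself by orthogonality:

$$\Lambda(M)=\min_{0\ne u\in\mathcal H_M,\ u\perp e}\frac{\|\mathsf Lu\|^2}{\|u\|^2}.$$

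Here no hypothesis on transport is needed.

**Theorem 2.** *For every chain of Sec. II A,*

$$\lim_{M\to\infty}M^2\Lambda(M)=0,\qquad \sum_{M=2}^NM\Lambda(M)\le C\ln\ln N\quad\text{for large }N. \tag{11}$$

*Moreover, $\Lambda(M)\le C\kappa(1/M)/M^3$.*

The sum bound implies $\Lambda(M)\le C/(M^2\ln M)$ for infinitely many $M$, since otherwise the sum would grow too quickly.

The proof, in Appendix A, uses two trial operators. A product of two dressed energy waves, summed over translations, gives $M^2\Lambda\le Cm$. This is small when little of the current survives to time $M$. The truncated filtered current gives $M^2\Lambda\le C(\delta/m+M^{-2})$. This is small when the surviving current decays slowly. The product of the two bounds tends to zero because $\mu$ is a finite measure.

### E. Local operators in a moving frame

There is also an unconditional result for operators confined to $M$ sites, if they are allowed to drift. Let $\partial=(S^{-1}-S)/2$. Since $\partial\,u[f]=u[\nabla f]$, this operator generates translations of smooth profiles. For real $v$, define

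$$\lambda_v(M)=\min_A\frac{\|iLA-v\,\partial A\|^2}{\|A\|^2}$$

over the same operators as in Eq. (2). Thus $\lambda_0=\lambda$. Since $iL$ and $\partial$ generate commuting unitary groups, the minimizer obeys

$$\|A(t)-\exp(vt\partial)A\|\le|t|\sqrt{\lambda_v(M)}\,\|A\|.$$

Let $P$ project onto $\ker\mathsf L$, the space of extensive conserved quantities. The flux Jacobian $\mathsf F=P\mathsf VP$ is a bounded self-adjoint operator on this space. Its spectrum $\sigma$ is nonempty because $e\in\ker\mathsf L$.

**Theorem 3.** *For every chain of Sec. II A and every real $v$,*

$$\limsup_{M\to\infty}M^2\lambda_v(M)\le\pi^2\operatorname{dist}(v,\sigma)^2 .$$

*In particular, every chain has a velocity $v$ for which $\lambda_v(M)=o(M^{-2})$.*

The proof is in Appendix B. It follows that $\lambda(M)=o(M^{-2})$ can fail only if $\mathsf F$ is invertible. In that case every extensive conserved quantity would be transported ballistically.

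Since $\|\mathsf Fe\|^2=\|Pj\|^2=D$, we always have $\limsup M^2\lambda(M)\le\pi^2D/\|e\|^2$. For the chain (1) this can be made explicit. Writing $ZY$ for $Z_0Y_1$ and so on, we find $j=-2gZY$ and

$$i\mathsf LZ=2gY,\qquad i\mathsf LX=-2hY-2(YZ+ZY),$$
$$i\mathsf L(XZ-ZX)=2g(XY-YX)-2h(YZ-ZY).$$

The projector $P$ annihilates all three vectors. The first two show that $Pj=gP(YZ-ZY)$. Projecting out the third gives $D\le2g^4/(g^2+h^2)$. Hence

$$\limsup_{M\to\infty}M^2\lambda(M)\le\frac{g^2}{g^2+h^2}\cdot\frac{2\pi^2g^2}{1+g^2+h^2}.$$

The second factor is the limiting value for the cosine energy wave of Ref. [2]. The first factor is about $0.56$ at their couplings.

## III. Floquet system

### A. Model

Theorem 1(b) concerns operators close to an energy wave. It does not exclude slower operators of some other kind. We now give a diffusive system in which all operators can be controlled. Deterministic lattice diffusion has been studied before [12], including diffusion driven by auxiliary bits [13]. What we add is a two-sided bound on the slowest operator.

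Cell $n$ contains two charge qubits, at sites $2n$ and $2n+1$, one control qubit and one spectator qubit. A period $U$ consists of three steps, each performed for all $n$:

1. Swap sites $2n$ and $2n+1$ if the control in cell $n$ is in state 1.
2. Swap sites $2n-1$ and $2n$ if the control in cell $n+1$ is in state 1.
3. Move every control three cells to the left and every spectator three cells to the right.

The spectators are included so that step 3 is a finite-depth circuit of swaps. The circuit is deterministic and translation invariant, and it conserves the total $Z$ of the charge qubits. Following Ref. [2], let $\lambda_U(M)$ be the minimum of $\|[A,U]\|^2/\|A\|^2$ over traceless operators on $M$ consecutive cells.

### B. Results

**Theorem 4.** *At infinite temperature, the charge correlation function of this circuit is the transition probability of a diffusive random walk, and*

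$$\frac1{129\,M^3}\le\lambda_U(M)\le\frac C{M^3}.$$

The proof is in Appendix C. The upper bound is the time average described in the Introduction.

The lower bound reflects the emission of ballistically spreading operators by a diffusing density [14]. A charge profile of width $M$ emits weight at a rate at least of order $M^{-2}$. A slow operator must carry the emitted part along and taper it to zero within $O(M)$ periods. This costs a further factor $1/M$.

The circuit is not chaotic, since the controls and spectators carry ballistic conserved quantities. The lower bound covers operators built from these as well. The example shows that diffusion and a light cone cannot by themselves force an exponent larger than 3.

## IV. Summary and Outlook

We have bounded the slowest local operator of a spin chain by its Green–Kubo integral. In a diffusive chain the bound is $M^{-3}$, and it is achieved by a dressed energy wave. Decay faster than $M^{-2}$ is therefore a consequence of ordinary hydrodynamics. For translation invariant operators, and for local operators in a suitable frame, it holds in every chain that we consider, including those of Ref. [2]. In a solvable diffusive circuit the exponent is exactly 3.

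Two questions remain open for the chain (1). First, we have not proved that its conductivity is finite. The bound $\lambda(M)=O(M^{-3})$ is conditional on this. The weaker statement $\lambda(M)=o(M^{-2})$ in the rest frame is conditional on $0\in\sigma$, which holds for instance if $D=0$. Second, we have no matching lower bound over all operators in a Hamiltonian chain. We conjecture that $\lambda(M)$ is of exact order $M^{-3}$ for the chain (1).

## Appendix A: Proof of Theorem 2

Unless indicated otherwise, $\varepsilon=1/M$, and $m$ and $\delta$ are evaluated at $\varepsilon$.

### 1. Products of dressed waves

For a traceless local operator $B$, let $\Sigma B\in\mathcal H$ be obtained by translating each of its strings to begin at site 0. Then

$$\Sigma LB=\mathsf L\Sigma B,\qquad \|\Sigma B\|^2=\sum_x\langle B,S^xB\rangle .$$

Take $A$ from Eq. (10), and put $d=2M+3$ and $w=\Sigma(A\,S^dA^\dagger)$. The strings of $w$ have lengths between $M+5$ and $3M+3$. Thus $w\in\mathcal H_{3M+3}$ and $w\perp e$.

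Let $B$ and $B'$ be traceless and supported in $[0,M+1]$. Each string of $B\,S^dB'$ has exactly one pair of consecutive nonidentity factors more than $M+1$ sites apart. It therefore splits into its two parts in only one way, and

$$\|\Sigma(B\,S^dB')\|^2=\sum_x\langle B,S^xB\rangle\langle B',S^xB'\rangle. \tag{A1}$$

In particular, $\|w\|^2=\sum_x|\langle A,S^xA\rangle|^2$.

The smoothness of $f$ and the bound $\|\phi\|\le CM$ give $\|SA-A\|\le K\|A\|/M$ for a constant $K$. Hence

$$\operatorname{Re}\langle A,S^xA\rangle=\|A\|^2-\tfrac12\|S^xA-A\|^2\ge\tfrac12\|A\|^2\qquad(|x|\le M/K),$$

so that $\|w\|^2\ge cM\|A\|^4$.

By the Leibniz rule,

$$\mathsf Lw=\Sigma\big((LA)\,S^dA^\dagger\big)-\Sigma\big(A\,S^d(LA)^\dagger\big).$$

Apply Eq. (A1) to each term. Since $\langle A,S^xA\rangle=0$ for $|x|\ge M$, we obtain $\|\mathsf Lw\|^2\le8M\|LA\|^2\|A\|^2$. Theorem 1 now gives $\Lambda(3M+3)\le Cm/M^2$.

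Finally, $\Lambda$ is nonincreasing, and $m(a\varepsilon)\le a^2m(\varepsilon)$ for $a\ge1$. Therefore

$$M^2\Lambda(M)\le Cm\le C. \tag{A2}$$

This proves the last assertion of the theorem.

### 2. The filtered current

Let $u=u_\varepsilon$ and $y=\mathsf Lu/\varepsilon$. Then $\|y\|^2=\delta$ and $\mathsf Ly=\varepsilon(j-u)$. We first bound the weight of $u$ on long strings.

Choose $\eta(\ell)\in[0,1]$ with Lipschitz constant $C\varepsilon$, equal to 0 for $\ell\le3$ and to 1 for $\ell\ge M/4$. Since $\eta j=0$,

$$-\varepsilon\|\eta u\|^2=\langle\eta^2u,\mathsf Ly\rangle=\varepsilon\|\eta y\|^2+\langle[\mathsf L,\eta^2]u,y\rangle .$$

Write $[\mathsf L,\eta^2]=2[\mathsf L,\eta]\eta+[\eta,[\mathsf L,\eta]]$ and use Eq. (4). This gives

$$\|\eta u\|^2\le C\sqrt\delta\,\big(\|\eta u\|+\varepsilon\sqrt m\big).$$

Consequently,

$$\|\eta u\|^2\le C\beta,\qquad \beta:=\delta+\varepsilon^2m .$$

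Next choose $\chi(\ell)\in[0,1]$ with Lipschitz constant $C\varepsilon$, equal to 1 for $\ell\le M/2$ and to 0 for $\ell\geq M$. The vector $\chi u\in\mathcal H_M$ is admissible, because $\mathsf Le=0$ implies

$$\langle e,\chi u\rangle=\langle e,u\rangle=\langle e,j\rangle=0 .$$

The commutator $[\mathsf L,\chi]$ annihilates $(1-\eta)u$. Hence $\mathsf L\chi u=\varepsilon\chi y+[\mathsf L,\chi]\eta u$, and

$$\Lambda(M)\|\chi u\|^2\le\|\mathsf L\chi u\|^2\le C\varepsilon^2\beta .$$

Also $\|(1-\chi)u\|\le\|\eta u\|$, so

$$m=\|u\|^2+\delta\le2\|\chi u\|^2+C\beta .$$

Multiply this inequality by $M^2\Lambda(M)$, which is bounded by Eq. (A2). We obtain $M^2\Lambda(M)\,m\le C\beta$, that is,

$$M^2\Lambda(M)\le C\Big(\frac\delta m+\frac1{M^2}\Big). \tag{A3}$$

### 3. Combining the bounds

Multiplying Eqs. (A2) and (A3) gives

$$\big(M^2\Lambda(M)\big)^2\le C(\delta+M^{-2}).$$

The integrand in Eq. (7) is bounded and tends to zero as $\varepsilon\to0$ for every $\omega$, including $\omega=0$. Thus $\delta\to0$ by dominated convergence, which proves the limit in Eq. (11).

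For the sum, let $N_0\le N$ be the largest integer with $m(1/N_0)\ge1/\ln N$. It exists for large $N$. By Eq. (A2), the terms with $N_0<M\le N$ contribute at most

$$\frac C{\ln N}\sum_{M\le N}\frac1M\le C .$$

For $M\le N_0$ we use Eq. (A3). The functions $m$ and $\delta$ change by bounded factors on each interval $[1/(M+1),1/M]$. Therefore

$$\sum_{M=2}^{N_0}M\Lambda(M)\le C+C\int_{1/(N_0+1)}^1\frac{m'(\varepsilon)}{m(\varepsilon)}\,d\varepsilon=C+C\ln\frac{m(1)}{m(1/(N_0+1))}.$$

Since $m(1/(N_0+1))\ge1/(4\ln N)$, the right side is $O(\ln\ln N)$. ∎

## Appendix B: Proof of Theorem 3

Let $\rho=\operatorname{dist}(v,\sigma)$ and fix $0<\alpha<1$. Choose a unit vector $q\in\ker\mathsf L$ with $\|(\mathsf F-v)q\|\le\rho+\alpha$.

Local vectors are a core for $\mathsf L$, so their image is dense in $(\ker\mathsf L)^\perp$. We can therefore choose a local $\phi$, independent of $M$, with $\|(1-P)\mathsf Vq-\mathsf L\phi\|\le\alpha$. Then

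$$\|\mathsf Vq-vq-\mathsf L\phi\|\le\rho+2\alpha .$$

Let $\chi(\ell)$ decrease linearly from 1 at $\ell=\alpha M/2$ to 0 at $\ell=\alpha M$, and be constant elsewhere. Put $q_M=\chi q$, so that $q_M\to q$. We have $\mathsf Lq_M=[\mathsf L,\chi]q$, and this involves only the part of $q$ with $\ell>\alpha M/2-1$. The norm of that part tends to zero. Equation (4) thus gives $\|\mathsf Lq_M\|=o(1/M)$.

Now take $f(x)=f_0(x/M)$, with $f_0$ nonzero, real, smooth and compactly supported in $(0,1-\alpha)$. Set

$$A=q_M[f]+i\phi[\nabla f].$$

For large $M$, this operator is supported in $[1,M]$, and $\|A\|\ge\|q_M\|\,\|f\|$. Equation (5) gives

$$iLA-v\,\partial A=(\mathsf Vq-vq-\mathsf L\phi)[\nabla f]+r_M,\qquad \|r_M\|=o(1/M)\,\|f\| .$$

It follows that

$$\limsup_{M\to\infty}M\sqrt{\lambda_v(M)}\le(\rho+2\alpha)\,\frac{\|f_0'\|_{L^2}}{\|f_0\|_{L^2}} .$$

The infimum of the last ratio over $f_0$ is $\pi/(1-\alpha)$. Letting $\alpha\to0$ completes the proof. ∎

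## Appendix C: Proof of Theorem 4

Write $\mathcal UA=UAU^\dagger$, so that $\|[A,U]\|=\|\mathcal UA-A\|$. Let $\xi=(\xi_n)$ be the initial values of the controls. Under the trace, these are independent fair bits.

Number the layers of controlled swaps by $s\in\mathbb Z$, with $s=0,1$ forming the first period. Layer $s$ acts on the bonds $(y,y+1)$ with $y\equiv s\pmod 2$. The gate at $(s,y)$ is controlled by $\xi_n$, where

$$n=(y+3s)/2 .$$

We call $n$ the index of the gate. For fixed $\xi$, each charge qubit follows a world line that meets one gate in each layer. Successive gates have bond positions differing by $\pm1$. **The index therefore increases by 1 or 2 at every step.**

### 1. Diffusion and the upper bound

Every gate on a world line is controlled by a bit that the line has not met before. The bond position of the line is thus a simple symmetric random walk.

Let $x_T$ be the position after $T$ periods of the line that starts at $x$. Then

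$$\langle Z_{x'},\mathcal U^TZ_x\rangle=\Pr(x_T=x').$$

The displacement $x_T-x$ has mean square of order $T$, and its law depends only on the parity of $x$. This proves the statement about the correlation function.

Let $Q=\sum_xf(x)Z_x$, where $f$ is a smooth bump on the scale $M$, supported in the middle third of the $M$ cells. Since $x\mapsto x_T$ is a permutation,

$$\|\mathcal U^TQ-Q\|^2=\sum_x\mathbb E\,|f(x_T)-f(x)|^2\le CT\,\|Q\|^2/M^2 .$$

Supports grow by at most five cells on each side per period. With $T=\lfloor M/20\rfloor$, the operator

$$A=\frac1T\sum_{t=0}^{T-1}\mathcal U^tQ$$

therefore fits in the window. It satisfies $\|A-Q\|\le CM^{-1/2}\|Q\|$ and $\mathcal UA-A=(\mathcal U^TQ-Q)/T$. Hence $\lambda_U(M)\le C/M^3$.

### 2. Reduction to classical controls

Let $A$ be traceless and supported in cells $1,\dots,M$. Assign two sets to each Pauli string: the cells whose control factor is $X$ or $Y$, and the cells whose spectator factor is not the identity. The controlled swaps preserve both sets, and step 3 translates each set by three cells.

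Split $A=A'+A''$, where $A'$ contains the strings for which both sets are empty. The evolution $\mathcal U$ preserves this orthogonal splitting, so the two parts can be treated separately.

Since $\mathcal U^MA''\perp A''$, we have $\sqrt2\,\|A''\|\le M\|\mathcal UA''-A''\|$. This is stronger than the bound we need.

We may therefore assume that $A=A(\xi)$ is a function of $\xi_1,\dots,\xi_M$ with values in the operators on the charge sites $2,\dots,2M+1$. Then

$$r^2:=\|\mathcal UA-A\|^2=\mathbb E\,\|\Gamma_\xi A(\xi)-A(\theta\xi)\|^2 .$$

Here $(\theta\xi)_n=\xi_{n+3}$, and $\Gamma_\xi$ is the permutation performed by layers 0 and 1. Permutations act on operators by moving tensor factors.

### 3. Ordering the gates by index

Each world line has a unique segment on which it has passed all its gates of index less than $n$ and none of the others. Let $\pi_n^\xi(x)$ be its position on that segment, where $x$ is its position just before layer 0. Indices also increase along the sequence of gates touching any fixed site. Each site thus carries exactly one such segment, and $\pi_n^\xi$ is a permutation of $\mathbb Z$.

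The gates of index $n$ act on the disjoint bonds with $y\equiv2n\pmod3$. Let $w_n$ swap all these bonds if $\xi_n=1$, and be the identity otherwise. Then $\pi_{n+1}^\xi=w_n\pi_n^\xi$. Advancing by two layers raises indices by three, so

$$\pi_0^{\theta\xi}\,\Gamma_\xi=\pi_3^\xi=W_\xi\,\pi_0^\xi,\qquad W_\xi=w_2w_1w_0 .$$

Put $B(\xi)=\pi_0^\xi A(\xi)$, and define the isometry $(\mathcal TB)(\xi)=W_\xi^{-1}B(\theta\xi)$. Then

$$\|B\|=\|A\|,\qquad r=\|\mathcal TB-B\| .$$

Follow a line backward from a site $x\in[2,2M+1]$. Its gate in layer 0 has positive index, and its gate in layer $-1$ has index at most $M-1$. It therefore reaches the segment defining $\pi_0^\xi(x)$ within $M$ steps. Consequently, $B$ depends only on $\xi_0,\dots,\xi_M$, and it is supported in a fixed interval of $4M$ sites.

### 4. The lower bound

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $\xi_0,\dots,\xi_{3i-1}$, with $\mathcal F_0$ trivial. Decompose $B$ into orthogonal martingale differences:

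$$B=\bar B+\sum_{i=1}^Md_i,\qquad \bar B=\mathbb EB,\qquad d_i=\mathbb E[B|\mathcal F_i]-\mathbb E[B|\mathcal F_{i-1}].$$

The permutation $W_\xi$ is $\mathcal F_1$-measurable. Hence $\mathcal T\bar B$ is $\mathcal F_1$-measurable, and $\mathcal Td_i$ is a martingale difference of level $i+1$. With $d_{M+1}=0$, orthogonality gives

$$r^2=\|\mathcal T\bar B-\bar B-d_1\|^2+\sum_{i=1}^M\|\mathcal Td_i-d_{i+1}\|^2 .$$

Since $\mathcal T$ is an isometry, telescoping and the Cauchy–Schwarz inequality yield

$$\|d_i\|^2\le Mr^2,\qquad \|\mathcal T\bar B-\bar B\|^2\le(M+1)r^2 . \tag{C1}$$

With probability $1/8$ we have $\xi_0=\xi_1=\xi_2=1$. In that event $W_\xi$ is the permutation

$$W:\quad 3k\mapsto3k+2,\qquad 3k+1\mapsto3k-2,\qquad 3k+2\mapsto3k+3 .$$

Its square translates two residue classes modulo 3 by $+3$ and the third by $-6$. Thus $W^{4M}$ moves every site by at least $6M$.

The operator $\bar B$ is traceless and supported on an interval of $4M$ sites, so $W^{4M}\bar B\perp\bar B$. It follows that $\sqrt2\,\|\bar B\|\le4M\|W\bar B-\bar B\|$, and hence

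$$\|\mathcal T\bar B-\bar B\|^2\ge\frac18\|W\bar B-\bar B\|^2\ge\frac{\|\bar B\|^2}{64M^2}.$$

Combining this with Eq. (C1), we conclude that

$$\|A\|^2=\|\bar B\|^2+\sum_{i=1}^M\|d_i\|^2\le\big[64M^2(M+1)+M^2\big]r^2\le129\,M^3r^2 .\qquad∎$$
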